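\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}[section]
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[itheorem]{Question}
\setlist[enumerate]{label=$(\roman*)$}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\vp}{\varphi}
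\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Finite endomorphisms, excellence, and a converse to Kunz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Noetherian ring of prime characteristic whose Frobenius map is finite is excellent, by a theorem of Kunz, and has a dualizing complex, by a theorem of Gabber. Many homological results about Frobenius are known to hold for contracting endomorphisms of local rings of any characteristic. We show that these two do not: in every characteristic, there is a Noetherian local domain with a finite contracting endomorphism that violates all three axioms of excellence and has no dualizing complex. The example comes from a version of Lech's theorem on completions of domains for rings with an endomorphism. We then determine which finite endomorphisms force excellence. Let $\vp$ be a finite endomorphism of a complete local domain $T$ of dimension at least two, whose residue field has cardinality at most that of the continuum. We prove that all Noetherian local subrings with completion $T$ on which $\vp$ induces a finite endomorphism are excellent if and only if $T$ has prime characteristic and an iterate of $\vp$ is an iterate of Frobenius. We also settle dimension one. In particular, neither a finite lift of Frobenius nor a finite relative Frobenius forces a regular local ring to be excellent.
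\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1969, Kunz proved that a Noetherian ring of prime characteristic is regular if and only if its Frobenius map $F$ is flat \cite[Thm.\ 2.1]{Kun69}. Seven years later, he proved that the ring is excellent as soon as $F$ is finite \cite[Thm.\ 2.5]{Kun76}. Gabber showed that such \emph{$F$-finite} rings are moreover quotients of regular rings and have dualizing complexes \cite[Rem.\ 13.6]{Gab04}, and the last statement was recently extended to schemes \cite{BBST}. Thus, the finiteness of one endomorphism rules out the classical pathologies of Noetherian rings.

Kunz's first theorem turned out to depend very little on Frobenius. An endomorphism $\vp$ of a Noetherian local ring $(R,\fm)$ is \emph{contracting} if $\vp^n(\fm)\subseteq\fm^2$ for some $n>0$. Such maps exist in characteristic zero as well, for example on toric singularities and on cones over varieties with a polarized endomorphism. Avramov, Iyengar, and Miller \cite{AIM06} and Avramov, Hochster, Iyengar, and Yao \cite{AHIY12} showed that contracting endomorphisms detect regularity just as Frobenius does. There are similar extensions of Kunz's numerical criterion for regularity \cite{MMS13}, and of the Frobenius criteria for Gorenstein rings, Gorenstein modules, and dualizing complexes \cite{Rah,NSW,FM}; see also \cite{DE}. The corresponding problem for Kunz's second theorem does not seem to have been treated.

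\begin{question}\label{q:main}
Let $R$ be a Noetherian local ring with a module-finite contracting endomorphism. Is $R$ excellent, and does it have a dualizing complex? If not, which finite endomorphisms force excellence?
\end{question}

Our goal in this paper is to answer Question \ref{q:main}. We first show that every part of the conclusions of Kunz and Gabber can fail.

\begin{itheorem}[see Theorem \ref{thm:example}]\label{ithm:example}
In characteristic zero and in every prime characteristic, there is a three-dimensional Noetherian local domain $R$ with a finite contracting endomorphism such that $R$ is not catenary, the regular locus of $R$ is not open, and $\widehat R$ is not reduced. The ring $R$ has no dualizing complex.
\end{itheorem}

\noindent Without the endomorphism, these phenomena go back to Nagata \cite[App.\ A1]{Nag62} and to Ferrand and Raynaud \cite{FR70}. The difficulty is to make such a ring finite over a contracted copy of itself.

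\medskip
To do so, we prescribe the completion. Let $\vp$ be a finite endomorphism of a complete local ring $T$. A \emph{model} of $(T,\vp)$ is a Noetherian local subring $R\subseteq T$ with completion $T$, such that $\vp(R)\subseteq R$ and $R$ is finite over $\vp(R)$. Every Noetherian local ring with a finite endomorphism is a model of its completion. Lech proved that a complete local ring of positive dimension that contains a field is the completion of a domain if and only if its depth is positive \cite{Lec86}. Theorem \ref{ithm:example} follows from the next analogue of his result. We write $\fc$ for the cardinality of the continuum.

\begin{itheorem}[see Theorem \ref{thm:lech}]\label{ithm:lech}
Let $T$ be a complete local ring of positive dimension whose residue field has cardinality at most $\fc$, and let $\vp$ be a finite contracting endomorphism of $T$. Suppose that $T$ has positive depth, and that $\vp$ extends to a finite \'etale endomorphism of constant degree of the total ring of fractions of $T$. Then $(T,\vp)$ has a model that is a domain. The converse holds if $T$ contains $\QQ$.
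\end{itheorem}

The completion of the ring in Theorem \ref{ithm:example} is neither reduced nor equidimensional, and one might hope that Kunz's theorem survives for better pairs $(T,\vp)$. Our main result says that, outside of two trivial cases, it survives only when $\vp$ is Frobenius up to iteration. Here $\vp$ need not be contracting, and $T$ may have mixed characteristic.

\begin{itheorem}[see Theorem \ref{thm:main}]\label{ithm:main}
Let $T$ be a complete local domain whose residue field has cardinality at most $\fc$, and let $\vp$ be a finite endomorphism of $T$. Every model of $(T,\vp)$ is excellent if and only if one of the following holds:
\begin{enumerate}[label=$(\alph*)$]
\item $T$ is a field.
\item $T$ has dimension one and $\Frac(T)$ has characteristic zero.
\item $T$ has prime characteristic and $\vp^n=F^e$ for some integers $n,e>0$.
\end{enumerate}
In all other cases, there is a model that is not Nagata.
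\end{itheorem}

\noindent Even the closest relatives of Frobenius are excluded by this list.

\begin{icorollary}[see Corollary \ref{cor:examples}]
There is a regular local ring with completion $\ZZ_p[[x]]$ that has a finite lift of Frobenius and is not Nagata. If $k$ is a field of characteristic $p>0$ and cardinality at most $\fc$, then the $k$-linear endomorphism $x\mapsto x^p$ of $k[[x]]$ has only excellent models if and only if $k$ is finite.
\end{icorollary}

\medskip
We construct models by intersecting $T$ with a dense subring of a localization of $T$. As in the work of Lech \cite{Lec86} and Heitmann \cite{Hei93}, the subring is built by transfinite induction. In our setting, each new element brings with it infinitely many others, namely its images under the iterates of $\vp$ and its coordinates over the images of these iterates. All of these must be controlled at once. We do this in \S\ref{sec:dense} by combining Artin's theorem on the algebraic independence of homomorphisms with a Baire category argument of Mycielski \cite{Myc64}. Distinct homomorphisms are algebraically independent unless two of them differ by an iterate of Frobenius, and this is the source of case $(c)$ above. Theorems \ref{ithm:example} and \ref{ithm:lech} are proved in \S\ref{sec:lech}, and Theorem \ref{ithm:main} in \S\ref{sec:main}.

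The bound on the residue field allows all countable fields and $\CC$. It is used only to bound the length of the inductions, but we do not know how to remove it. This and other questions are collected in \S\ref{sec:questions}.

\section{Notation and preliminaries}

Rings are commutative and unital, and complete local rings are Noetherian. Throughout, $(T,\fm,k)$ is a complete local ring with its $\fm$-adic topology. A set is \emph{small} if its cardinality is less than $\fc$. A countable union of small sets is small, by K\"onig's theorem. If $|k|\le\fc$, then $|T|\le\fc^{\aleph_0}=\fc$.

\subsection{Finite endomorphisms and models}
If $\vp$ is an endomorphism of a ring $A$, we write $\vp_*A$ for $A$ considered as an $A$-algebra via $\vp$. Thus $b_1,\dots,b_\delta$ is a basis of $\vp_*A$ if every element of $A$ is uniquely of the form $\sum_i b_i\vp(a_i)$. The \emph{degree} of a finite \'etale endomorphism is the rank of $\vp_*A$.

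A finite endomorphism $\vp$ of a Noetherian local ring $(R,\fm_R)$ is local, the ideal $\vp(\fm_R)R$ is $\fm_R$-primary, and
\begin{equation}\label{eq:dim}
\dim R/\vp^{-1}(\fp)=\dim R/\fp\qquad\text{for all }\fp\in\Spec(R).
\end{equation}
In particular, $\vp$ is injective if $R$ is a domain.

\begin{definition}
Let $\vp$ be a finite endomorphism of $T$. A \emph{model} of $(T,\vp)$ is a Noetherian local subring $R\subseteq T$ such that the inclusion is local and induces an isomorphism $\widehat R\simeq T$, and such that $\vp$ restricts to a finite endomorphism of $R$.
\end{definition}

If $\vp$ is contracting, then so is its restriction to a model $R$, because $\fm^2\cap R=\fm_R^2$.

\begin{lemma}\label{lem:theta}
Let $\vp$ be a finite endomorphism of $T$, and let $R\subseteq T$ be a Noetherian local subring with completion $T$ such that $\vp(R)\subseteq R$. Then $R$ is a model if and only if the map
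\[
\theta\colon T\otimes_R\vp_*R\longrightarrow\vp_*T,\qquad t\otimes r\longmapsto\vp(t)r
\]
is bijective.
\end{lemma}

\begin{proof}
If $\vp_*R$ is finite over $R$, then the source of $\theta$ is the completion of $R$ along the $\fm_R$-primary ideal $\vp(\fm_R)R$, and so $\theta$ is bijective. The converse holds because finite generation descends along the faithfully flat map $R\to T$.
\end{proof}

\subsection{Excellent rings}
A Noetherian ring is \emph{excellent} if it is universally catenary, all of its algebras of finite type have open regular locus, and its local rings have geometrically regular formal fibers. A domain is \emph{Japanese} if its integral closure in each finite extension of its fraction field is a finite module. A Noetherian ring is \emph{Nagata} if its quotients by prime ideals are Japanese.

\begin{remark}\label{rem:facts}
We use the following standard facts; see \cite[\S\S31--34]{Mat80}.
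\begin{enumerate}[label=$(\arabic*)$]
\item Complete local rings are excellent, and excellent rings are Nagata.
\item The completion of a Nagata local domain is reduced.
\item A Cohen--Macaulay local ring $R$ is excellent if the fibers of $R\to\widehat R$ are geometrically regular.
\end{enumerate}
\end{remark}

\subsection{Countable prime avoidance}
We recall a form of prime avoidance due to Burch \cite{Bur72} and to Sharp and V\'amos \cite{SV85}.

\begin{lemma}\label{lem:avoid}
Let $Q_1,Q_2,\dots$ be nonmaximal primes of $T$, and let $t_1,t_2,\ldots\in T$. If an ideal $I\subseteq T$ is contained in $\bigcup_j(t_j+Q_j)$, then $I\subseteq Q_j$ for some $j$. In particular, the cosets $t_j+Q_j$ cover neither $T$ nor $\fm$.
\end{lemma}

\begin{proof}
Ideals of $T$ are closed. By Baire's theorem, some $I\cap(t_j+Q_j)$ has nonempty interior in $I$. Then $\fm^NI\subseteq Q_j$ for some $N$, and hence $I\subseteq Q_j$.
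\end{proof}

\section{Dense subrings and generic elements}\label{sec:dense}

This section contains the two tools that are common to all of our constructions. The first turns a dense subring of a localization of $T$ into a model. The second supplies the elements from which dense subrings will be built.

\subsection{Models from dense subrings}
Apart from the assertion about $\vp$, the next result is in the spirit of \cite{Lec86} and of the analytic isomorphisms studied by Olberding \cite{Olb12}.

\begin{proposition}\label{prop:dense}
Let $\vp$ be a finite endomorphism of $T$. Let $\Sigma\subseteq T$ be a multiplicative set of nonzerodivisors that contains $T^\times$, meets $\fm$, and satisfies $\vp(\Sigma)\subseteq\Sigma$. Put $E\coloneqq\Sigma^{-1}T$, and let $B\subseteq E$ be a subring such that
\begin{enumerate}[label=$(\alph*)$]
\item $B\to E$ is faithfully flat;
\item $B$ meets $a+cT$ for all $a\in E$ and $c\in\Sigma$; and
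\item $\vp(B)\subseteq B$, and some $b_1,\dots,b_\delta\in B$ form a basis both of $\vp_*B$ over $B$ and of $\vp_*E$ over $E$.
\end{enumerate}
Then $R\coloneqq B\cap T$ is a model of $(T,\vp)$. Every element of $\Sigma$ is a unit multiple of an element of $R$, and $R/cR\simeq T/cT$ for all $c\in\Sigma\cap R$.
\end{proposition}

\begin{proof}
Put $S\coloneqq\Sigma\cap R$ and fix $s\in\Sigma\cap\fm$. For $c\in\Sigma$, condition $(b)$ gives an element of $B\cap(c+csT)$. It is a unit multiple of $c$, and it lies in $S$. Hence $E=S^{-1}T$, and $S$ meets $\fm$. The elements of $S$ are units in $B$ by $(a)$, and every element of $B$ is multiplied into $B\cap T$ by an element of $S$. Thus $B=S^{-1}R$.

By $(b)$ with $c=1$, the natural injection $T/R\to E/B$ is bijective. An inclusion of rings is faithfully flat if and only if its cokernel is flat \cite[Ch.\ I, \S3, no.\ 5, Prop.\ 9]{Bou}. Therefore $E/B$ is flat over $B$, hence over $R$, and so $R\to T$ is faithfully flat. It follows that $R$ is Noetherian and local, with maximal ideal $\fm_R=\fm\cap R$. Each $c\in S$ acts bijectively on $T/R$, which gives $R/cR\simeq T/cT$. Applying this to the powers of an element of $S\cap\fm$, we get $R/\fm_R^n\simeq T/\fm^n$ for all $n$. Thus $\widehat R\simeq T$.

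Clearly $\vp(R)\subseteq R$ and $\vp(S)\subseteq S$. By $(c)$, the ring $B$ is integral over its subring $\vp(S)^{-1}R$, which contains $\vp(B)$. The elements of $S$ are therefore units in this subring, and so $\vp(S)^{-1}R=B$. In other words, $B\otimes_R\vp_*R=\vp_*B$. Now the map $\theta$ of Lemma \ref{lem:theta} is the identity on the submodule $\vp_*R$ of its source and target. On the quotients by this submodule, it induces the map
\[
(T/R)\otimes_R\vp_*R=(E/B)\otimes_B\vp_*B\longrightarrow\vp_*E/\vp_*B.
\]
In the basis from $(c)$, this is the identity of $(E/B)^{\oplus\delta}$. Hence $\theta$ is bijective, and $R$ is a model.
\end{proof}

\subsection{Generic elements}
In this subsection, we assume that $\dim T>0$.

\begin{definition}\label{def:free}
Let $\kappa$ be an infinite field. A countable family $(\ell_i)_{i\in I}$ of additive maps $T\to\kappa$ is \emph{free} if the following hold for every finite subset $I'\subseteq I$:
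\begin{enumerate}[label=$(\alph*)$]
\item There are a Noetherian local subring $D\subseteq\kappa$ and a nonzero $h\in D$ such that $h\ell_i$ maps $T$ continuously into $D$ for all $i\in I'$.
\item For every $N$, the image of $\fm^N$ under $(\ell_i)_{i\in I'}$ is Zariski dense in $\kappa^{I'}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generic}
For each $\nu$ in a countable index set, let $(\ell_{\nu,i})_{i\in I_\nu}$ be a free family with values in a field $\kappa_\nu$, and let $M_\nu\subseteq\kappa_\nu$ be a small subfield. Then there is $u\in T$ such that, for each $\nu$, the family $(\ell_{\nu,i}(u))_{i\in I_\nu}$ is algebraically independent over $M_\nu$.
\end{proposition}

\begin{proof}
Fix $\nu$, an integer $r>0$, and a polynomial $G$ in variables $X_{ij}$, where $i\in I_\nu$ and $1\le j\le r$, that has integer coefficients and is nonzero over $\kappa_\nu$. Consider
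\[
Z\coloneqq\bigl\{(u_1,\dots,u_r)\in T^r : G\bigl(\ell_{\nu,i}(u_j)\bigr)=0\bigr\}.
\]
By Definition \ref{def:free}$(a)$, this is the zero set of a continuous map to a Noetherian local ring, namely $h^{\deg G}G(\ell_{\nu,i}(u_j))$. So $Z$ is closed. Translates and products of Zariski dense sets are Zariski dense, and so Definition \ref{def:free}$(b)$ shows that $Z$ has empty interior. There are countably many such sets. We list them as $Z_j\subseteq T^{r_j}$, for $j\ge1$.

We now follow Mycielski \cite{Myc64}. For each binary string $s$ of length $n$, choose a coset $U_s$ of some $\fm^N$ with $N\ge n$, in such a way that
\begin{itemize}
\item $U_{s0}$ and $U_{s1}$ are disjoint subsets of $U_s$; and
\item $U_{s_1}\times\dots\times U_{s_{r_j}}$ misses $Z_j$ whenever $j\le n$ and $s_1,\dots,s_{r_j}$ are distinct strings of length $n$.
\end{itemize}
This can be done by induction on $n$. The first condition can be met because $\fm^N\ne\fm^{N+1}$ for all $N$, and the second then requires finitely many shrinkings. Each infinite binary string determines a point of $T$. These points form a set $C$ of cardinality $\fc$, and no tuple of distinct points of $C$ lies in any $Z_j$. Hence, for each $\nu$, the whole family $(\ell_{\nu,i}(u))_{i\in I_\nu,\,u\in C}$ is algebraically independent over the prime field.

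Let $M'\subseteq M_\nu$ be a finitely generated subfield, of transcendence degree $t$ over the prime field. We claim that $(\ell_{\nu,i}(u))_i$ is algebraically dependent over $M'$ for at most $t$ points $u\in C$. Otherwise, choose finite dependent subfamilies $X_0,\dots,X_t$ belonging to distinct points. Then $M'(X_0,\dots,X_t)$ has transcendence degree at most $t+\sum_j(|X_j|-1)<\sum_j|X_j|$, a contradiction. As $M'$ and $\nu$ vary, only a small subset of $C$ is excluded, and any other $u\in C$ has the required property.
\end{proof}

To produce free families, we use the classical independence theorems of Dedekind and Artin.

\begin{definition}
A family of ring homomorphisms $\chi_i\colon T\to\kappa$ to a field of prime characteristic is \emph{separated} if $F^j\chi_i=F^{j'}\chi_{i'}$, with $j,j'\ge0$, holds only when $(i,j)=(i',j')$. If $\kappa$ has characteristic zero, the family is \emph{separated} if $\chi_i=\chi_{i'}$ holds only when $i=i'$.
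\end{definition}

\begin{lemma}\label{lem:artin}
Let $\chi_1,\dots,\chi_r\colon T\to\kappa$ be a separated family of homomorphisms to an infinite field, and let $J\subseteq T$ be an ideal that lies in none of their kernels. Then the image of $J$ under $(\chi_1,\dots,\chi_r)$ is Zariski dense in $\kappa^r$.
\end{lemma}

\begin{proof}
Artin's theorem says that algebraically dependent additive maps from a group to an infinite field satisfy a nonzero additive polynomial \cite[Ch.\ VI, Thm.\ 12.1]{Lan02}. So if the lemma fails, there is a nontrivial linear relation $\sum_la_l\psi_l(u)=0$, valid for all $u\in J$, among distinct ring homomorphisms $\psi_l$ of the form $\chi_i$ or $F^j\chi_i$. Choose $y\in J$ outside all the kernels. Then $\sum_la_l\psi_l(y)\psi_l(t)=0$ for all $t\in T$. Since the local ring $T$ is generated by its units, the $\psi_l$ restrict to distinct characters of $T^\times$. This contradicts the linear independence of characters.
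\end{proof}

\begin{lemma}\label{lem:free}
Let $\vp$ be a finite endomorphism of $T$, and let $\chi\colon T\to\kappa$ be a homomorphism to an infinite field with $\ker\chi\ne\fm$. Let $(\chi_i)_{i\in I}$ be a countable separated family of homomorphisms $T\to\kappa$, each of which satisfies $\chi_i\vp^n=\chi\vp^m$ for some $n,m\ge0$. Then the family is free, and $\dim T/\ker\chi_i=\dim T/\ker\chi$ for all $i$.
\end{lemma}

\begin{proof}
The equality of dimensions follows from \eqref{eq:dim}. Hence no $\ker\chi_i$ contains a power of $\fm$, and Lemma \ref{lem:artin} gives Definition \ref{def:free}$(b)$. For a finite subset $I'\subseteq I$, we can compose with iterates of $\vp$ to find a single $m$ such that $\chi_i\vp^{n_i}=\chi\vp^m$ for all $i\in I'$. Each $\chi_i(T)$ is then finite over the complete local ring $\chi\vp^m(T)$. The domain $D$ that they generate is finite over this ring as well, and is therefore local. The maps $\chi_i\colon T\to D$ are finite, hence local, hence continuous.
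\end{proof}

\section{Lech's theorem in the presence of an endomorphism}\label{sec:lech}

In this section, we prove Theorems \ref{ithm:example} and \ref{ithm:lech}. We begin with a way to obtain condition $(c)$ of Proposition \ref{prop:dense} when $\vp$ is generically \'etale. It will be used again in \S\ref{subsec:zero}.

\subsection{Branches of an \'etale endomorphism}
Let $K$ be a ring with a finite \'etale endomorphism $\vp$ of constant degree $\delta$, and let $\Omega$ be a nonzero ring.

\begin{definition}\label{def:branches}
A \emph{system of branches} is a countable set $\Gamma$ of ring homomorphisms $K\to\Omega$ such that, for every $\sigma\in\Gamma$,
\begin{enumerate}[label=$(\alph*)$]
\item $\sigma\vp\in\Gamma$; and
\item there are $\tau_1,\dots,\tau_\delta\in\Gamma$ with $\tau_j\vp=\sigma$ that induce an isomorphism $\Omega\otimes_{\sigma,K}\vp_*K\to\Omega^\delta$.
\end{enumerate}
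For a subring $M\subseteq\Omega$, we put
\[
K_M\coloneqq\{a\in K:\sigma(a)\in M\text{ for all }\sigma\in\Gamma\}.
\]
\end{definition}

\begin{example}\label{ex:branches}
Let $\iota\colon K\to\Omega$ be a homomorphism to a strictly Henselian local ring, for instance an algebraically closed field. Finite \'etale $\Omega$-algebras split. So for each $\sigma\colon K\to\Omega$ there are exactly $\delta$ homomorphisms $\tau$ with $\tau\vp=\sigma$, and they induce an isomorphism as in $(b)$. Hence
\[
\Gamma(\iota)\coloneqq\{\sigma\colon K\to\Omega : \sigma\vp^n=\iota\vp^m\text{ for some }n,m\ge0\}
\]
is a system of branches.
\end{example}

\begin{lemma}\label{lem:branches}
Let $\Gamma$ be a system of branches, and let $M\subseteq\Omega$ be a subring.
\begin{enumerate}
\item We have $\vp(K_M)\subseteq K_M$. If $b_1,\dots,b_\delta$ is a basis of $\vp_*K$, and if a subfield $M_0$ of $M$ contains $\sigma(b_i)$ for all $\sigma$ and $i$, then $b_1,\dots,b_\delta$ is a basis of $\vp_*K_M$ over $K_M$.
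\item If $M$ is a field and some $\iota\in\Gamma$ is faithfully flat, then $K_M$ is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The inclusion follows from Definition \ref{def:branches}$(a)$. Let $a=\sum_ib_i\vp(a_i)$ be an element of $K_M$. We must show that $a_i\in K_M$. Given $\sigma\in\Gamma$, choose $\tau_1,\dots,\tau_\delta$ as in Definition \ref{def:branches}$(b)$. Then
\[
\tau_j(a)=\sum_i\tau_j(b_i)\,\sigma(a_i)\qquad\text{for }1\le j\le\delta.
\]
The matrix $(\tau_j(b_i))$ is invertible over $\Omega$, hence over the field $M_0$. Thus $\sigma(a_i)\in M$.

$(ii)$ If $a\in K_M$ is nonzero, then $\iota(a)$ is a unit, and so $a$ is a unit of $K$. We have $\sigma(a^{-1})=\sigma(a)^{-1}\in M$ for all $\sigma$.
\end{proof}

\subsection{Models that are domains}
We can now decide, in characteristic zero, when a finite contracting endomorphism of $T$ comes from a domain.

\begin{theorem}\label{thm:lech}
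Suppose that $\dim T>0$ and $|k|\le\fc$. Let $\vp$ be a finite contracting endomorphism of $T$, and let $K$ be the total ring of fractions of $T$. Consider the following statements:
\begin{enumerate}
\item $T$ has positive depth, and $\vp$ extends to a finite \'etale endomorphism of $K$ of constant degree.
\item $(T,\vp)$ has a model $R$ that is a domain.
\end{enumerate}
Then $(i)$ implies $(ii)$, and the converse holds if $T$ contains $\QQ$. When $(i)$ holds, one can choose $R$ so that $R/cR\simeq T/cT$ for every nonzero $c\in R$, and so that every nonzerodivisor of $T$ is a unit multiple of an element of $R$.
\end{theorem}

\begin{proof}
We first show $(i)\Rightarrow(ii)$. Let $\Sigma$ be the set of nonzerodivisors of $T$, and let $\delta$ be the degree of $\vp$ on $K$. The set $\Sigma$ satisfies the hypotheses of Proposition \ref{prop:dense}. Note that $T$ contains a field, since it has a contracting endomorphism \cite[Rem.\ 5.9]{AHIY12}. The ring $K$ has finitely many maximal ideals $P$, and $P\cap T\ne\fm$ for each of them. Let $\iota_P\colon K\to\Omega_P$ be the map to a strict Henselization of the localization of $K$ at $P$, and put $\Gamma_P\coloneqq\Gamma(\iota_P)$. We use a bar for reduction to the residue field $\kappa_P$ of $\Omega_P$.

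\smallskip
\emph{Step 1. The maps $\bar\iota_P\vp^m$, for $m\ge0$, are distinct, and the family $(\bar\sigma|_T)_{\sigma\in\Gamma_P}$ is free.}

Suppose $\bar\iota_P\vp^a=\bar\iota_P\vp^b$ with $a<b$. Then $\vp^a(x)\equiv\vp^{a+j(b-a)}(x)$ modulo $P\cap T$ for all $x\in\fm$ and all $j\ge0$. The right side tends to zero, because $\vp$ is contracting. Hence $P\cap T$ contains the $\fm$-primary ideal $\vp^a(\fm)T$, which is impossible.

By Lemma \ref{lem:free}, it remains to show that the family is separated. Suppose $\bar\sigma=F^e\bar\tau$ on $T$, and hence on $K$, where $e\ge0$, and where we take $e=0$ in characteristic zero. Choose $n$ such that $\sigma\vp^n=\iota_P\vp^a$ and $\tau\vp^n=\iota_P\vp^b$ for some $a$ and $b$. Then $\bar\iota_P\vp^a=F^e\bar\iota_P\vp^b$. Since $\vp^a$ is finite \'etale, the field $K/P$ is finite separable over $\bar\iota_P\vp^a(K)$. If $e>0$, this subfield lies in $(K/P)^p$, and so $K/P$ is perfect. But $K/P$ is the fraction field of a Noetherian local domain of positive dimension, and so it has a nontrivial discrete valuation. Thus $e=0$, and then $a=b$ by the previous paragraph. Now $\sigma$ and $\tau$ extend the same map along the \'etale map $\vp^n$, and they have the same reduction. Hence $\sigma=\tau$.

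\smallskip
\emph{Step 2. A system of branches with values in $\Omega\coloneqq\prod_P\Omega_P$.}

The self-map $\sigma\mapsto\sigma\vp$ of $\Gamma_P$ has fibers of cardinality $\delta$, the forward orbit of $\iota_P$ is infinite by Step 1, and every forward orbit meets that of $\iota_P$. These properties determine the pointed set $(\Gamma_P,\iota_P)$ with its self-map up to isomorphism. Indeed, given two such sets, one matches the distinguished orbits and extends the bijection by induction on the number of steps needed to reach them. We may therefore identify all the $\Gamma_P$ with one set $\Gamma$, compatibly with base points and self-maps. Each $\sigma\in\Gamma$ then defines a homomorphism $K\to\Omega$, and these form a system of branches. Its base point $\iota\colon K\to\Omega$ is faithfully flat.

\smallskip
\emph{Step 3. Let $M\subseteq\Omega$ be a small subfield, let $a\in K$, and let $c\in\Sigma$. Then there is $\lambda\in a+cT$ such that every nonzero polynomial over $M$ in the elements $\sigma(\lambda)$, for $\sigma\in\Gamma$, is a unit of $\Omega$.}

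Let $M_P\subseteq\kappa_P$ be the small subfield generated by the image of $M$ and by the elements $\bar\sigma(a)$ and $\bar\sigma(c)$, for $\sigma\in\Gamma_P$. By Step 1 and Proposition \ref{prop:generic}, there is $u\in T$ such that $(\bar\sigma(u))_{\sigma\in\Gamma_P}$ is algebraically independent over $M_P$ for each $P$. Put $\lambda\coloneqq a+cu$. Since $\bar\sigma(c)\ne0$, the elements $\bar\sigma(\lambda)=\bar\sigma(a)+\bar\sigma(c)\bar\sigma(u)$ are algebraically independent over $M_P$ as well. So a nonzero polynomial over $M$ in the $\sigma(\lambda)$ has nonzero image in every $\kappa_P$, as required. In particular, $\Omega$ contains the purely transcendental field extension $M(\sigma(\lambda):\sigma\in\Gamma)$ of $M$.

\smallskip
\emph{Step 4. Construction of the model.}

List the elements of $K\times\Sigma$ as $(a_\alpha,c_\alpha)$, for $\alpha<\fc$. Let $M_0\subseteq\Omega$ be the prime field. Given $M_\alpha$, choose $\lambda_\alpha\in a_\alpha+c_\alpha T$ as in Step 3, and put $M_{\alpha+1}\coloneqq M_\alpha(\sigma(\lambda_\alpha):\sigma\in\Gamma)$. Take unions at limit ordinals. For $\alpha<\fc$, the field $M_\alpha$ is small, because $|M_\alpha|\le|\alpha|+\aleph_0$. Let $M$ be the union of all the $M_\alpha$, and put $B\coloneqq K_M$.

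We check the conditions of Proposition \ref{prop:dense}, with $E=K$. By Lemma \ref{lem:branches}$(ii)$, the ring $B$ is a field, which gives $(a)$. It contains every $\lambda_\alpha$, which gives $(b)$. Let $\tau_1,\dots,\tau_\delta\in\Gamma$ be the branches with $\tau_j\vp=\iota$. The Vandermonde determinant of the $\tau_j(\lambda_0)$ is a unit by Step 3. Hence $1,\lambda_0,\dots,\lambda_0^{\delta-1}$ is a basis of $\Omega\otimes_{\iota,K}\vp_*K$, and so of $\vp_*K$. Lemma \ref{lem:branches}$(i)$ now gives $(c)$. Thus $R\coloneqq B\cap T$ is a model. It is a domain whose nonzero elements lie in $\Sigma$, and so the last sentence of the theorem also follows from Proposition \ref{prop:dense}.

\medskip
We now show $(ii)\Rightarrow(i)$ when $T$ contains $\QQ$. A nonzero element of $\fm_R$ is a nonzerodivisor on $T$, and so $T$ has positive depth. Put $S\coloneqq R\smallsetminus\{0\}$, $L\coloneqq S^{-1}R$, and $A\coloneqq S^{-1}T$. Since $\vp$ is finite and injective on $R$, we have $\vp(S)^{-1}R=L$. Localizing the isomorphism of Lemma \ref{lem:theta} gives $A\otimes_L\vp_*L\simeq\vp_*A$. As $L$ has characteristic zero, $\vp_*A$ is therefore \'etale and free of finite rank over $A$. In particular, $\vp$ preserves the nonzerodivisors of $A$, and so it extends to the total ring of fractions of $A$, which is $K$. If $x\in A$ is a nonzerodivisor, then so is the determinant $N$ of multiplication by $x$ on $\vp_*A$, and $x$ divides $\vp(N)$. Hence $\vp_*K=K\otimes_A\vp_*A$, which proves $(i)$.
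\end{proof}

\subsection{The theorems of Kunz and Gabber fail for contracting endomorphisms}
The degree condition in Theorem \ref{thm:lech} does not force $T$ to be equidimensional, because $\vp$ can contract a small component faster than a large one. Nor does the \'etale condition force $T$ to be reduced.

\begin{theorem}\label{thm:example}
Let $k$ be a field with $|k|\le\fc$. There is a three-dimensional equicharacteristic Noetherian local domain $R$ with residue field $k$ that has a finite contracting endomorphism and satisfies the following:
\begin{enumerate}
\item The completion of $R$ is not reduced.
\item $R_\fp$ is not Gorenstein for any nonzero prime $\fp$. In particular, the regular locus of $R$ is not open.
\item $R$ is not catenary.
\item $R$ has no dualizing complex.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
T_0\coloneqq\frac{k[[x_1,x_2,y_1,y_2,y_3]]}{(x_1,x_2)\cap(y_1,y_2,y_3)},\qquad D\coloneqq\frac{k[z_1,z_2]}{(z_1,z_2)^2},\qquad T\coloneqq T_0\otimes_kD.
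\]
The element $s\coloneqq x_1+y_1$ is a nonzerodivisor of $T$. Choose an integer $q\ge2$ that is invertible in $k$, and define a local $k$-algebra endomorphism of $T$ by
\[
\vp(x_i)=x_i^{q^3},\qquad\vp(y_j)=y_j^{q^2},\qquad\vp(z_l)=sz_l.
\]
Then $\vp(\fm)\subseteq\fm^2$, and $\vp$ is finite because $T$ is complete and $\vp(\fm)T$ is $\fm$-primary. The total ring of fractions of $T_0$ is
\[
K_0=\Frac k[[x_1,x_2]]\times\Frac k[[y_1,y_2,y_3]].
\]
The map $\vp$ induces an endomorphism $\vp_0$ of $K_0$ that is separable of degree $q^6$ on each factor. On the total ring of fractions $K_0\otimes_kD$ of $T$, the map $\vp$ extends as the composite of $\vp_0\otimes\id$ with the $K_0$-algebra automorphism $z_l\mapsto sz_l$. This extension is finite \'etale of degree $q^6$. Let $R$ be a model as in the last sentence of Theorem \ref{thm:lech}. Then $\dim R=3$, and $(i)$ is clear.

$(ii)$ Let $c$ be a nonzero element of a prime $\fp$. Since $R/c^nR\simeq T/c^nT$ for all $n$, the ideal $P\coloneqq\fp T$ is the only prime of $T$ over $\fp$, we have $R/\fp\simeq T/P$, and the rings $R_\fp$ and $T_P$ have the same completion. The map $D\to T_P$ is flat and local, and $D$ is not Gorenstein. So neither $T_P$ nor $R_\fp$ is Gorenstein. The regular locus of $R$ thus consists of the generic point alone. It is not open, because $R$ has infinitely many primes of height one.

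$(iii)$ The prime $P\coloneqq(x_1,y_1,y_2,y_3,z_1,z_2)$ of $T$ has height one, and $T/P\simeq k[[x_2]]$. It contains $s$, and hence a nonzero element of $R$. By the proof of $(ii)$, the prime $\fp\coloneqq P\cap R$ has height one and $\dim R/\fp=1$. So $(0)\subsetneq\fp\subsetneq\fm_R$ is a saturated chain of length two in a local domain of dimension three.

$(iv)$ Rings with a dualizing complex are catenary \cite[Ch.\ V, \S10]{Har66}.
\end{proof}

\begin{example}
Gabber's theorem already fails in dimension one. With $k$, $q$, and $D$ as above, apply Theorem \ref{thm:lech} to $T=k[[x]]\otimes_kD$, where $\vp(x)=x^q$ and $\vp(z_l)=xz_l$. We obtain a one-dimensional local domain with a finite contracting endomorphism whose generic formal fiber is $k((x))\otimes_kD$. As in the example of Ferrand and Raynaud \cite{FR70}, this fiber is not Gorenstein, and so there is no dualizing complex \cite[Ch.\ V, \S10]{Har66}.
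\end{example}

\section{Which finite endomorphisms force excellence?}\label{sec:main}

We now turn to Theorem \ref{ithm:main}. In this section, $T$ is a domain with fraction field $K$, we assume $|k|\le\fc$, and $\vp$ is a finite endomorphism of $T$. It is injective, and so it extends to $K$. We fix a basis $b_1,\dots,b_\delta$ of $\vp_*K$ over $K$.

\subsection{A converse to Kunz's theorem}
Following Datta and Murayama \cite[Def.\ 5.2.1]{DM}, a domain $R$ of characteristic $p>0$ is \emph{$F$-solid} if there is a nonzero $R$-linear map $R^{1/p}\to R$. For Noetherian domains with $F$-finite fraction field, this is equivalent to excellence \cite[Thm.\ 3.2]{DS18}. Our construction shows that this property can fail as well.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item Every model of $(T,\vp)$ is excellent.
\item Every model of $(T,\vp)$ is Nagata.
\item Either $T$ is a field; or $\dim T=1$ and $K$ has characteristic zero; or $K$ has prime characteristic and $\vp^n=F^e$ for some $n,e>0$.
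\end{enumerate}
If $K$ has prime characteristic, these statements hold if and only if every model is $F$-solid.
\end{theorem}

The substance of the theorem lies in the next two results, which are proved in \S\ref{subsec:p} and \S\ref{subsec:zero}.

\begin{proposition}\label{prop:p}
Suppose that $K$ has characteristic $p>0$, that $\dim T>0$, and that $\vp^n\ne F^e$ for all $n,e>0$. Then $(T,\vp)$ has a model that is neither Japanese nor $F$-solid.
\end{proposition}

\begin{proposition}\label{prop:zero}
Suppose that $K$ has characteristic zero and that $\dim T\ge2$. Then $(T,\vp)$ has a model $R$ with a prime $\fp$ such that $T/\fp T$ is not reduced.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(i)\Rightarrow(ii)$ is Remark \ref{rem:facts}(1), and $(ii)\Rightarrow(iii)$ follows from the two propositions and Remark \ref{rem:facts}(2).

Assume $(iii)$, and let $R$ be a model. If $T$ is a field, then $R=T$. If $\dim T=1$ and $K$ has characteristic zero, then $R$ is Cohen--Macaulay, and the fibers of $R\to T$ are the separable field extensions $k\subseteq k$ and $\Frac(R)\subseteq K$. So $R$ is excellent by Remark \ref{rem:facts}(3). If $\vp^n=F^e$, then $R$ is $F$-finite, and hence excellent by \cite[Thm.\ 2.5]{Kun76}.

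Finally, fields of prime characteristic and $F$-finite domains are $F$-solid. Together with Proposition \ref{prop:p}, this proves the last assertion.
\end{proof}

\subsection{Prime characteristic}\label{subsec:p}
We assume the hypotheses of Proposition \ref{prop:p}. Our plan is to find a model that contains $g^p$ but not $g$, for some $g\in T$. Since $\vp$ may be inseparable, we work with coordinates instead of branches.

For a word $w=(i_1,\dots,i_n)$ of length $|w|=n\ge0$ in the letters $1,\dots,\delta$, put
\[
b_w\coloneqq b_{i_1}\vp(b_{i_2})\cdots\vp^{n-1}(b_{i_n}).
\]
The $b_w$ with $|w|=n$ form a basis of $\vp^n_*K$. Let $\Lambda_w\colon K\to K$ be the coordinate functions, so that
\begin{equation}\label{eq:coords}
a=\sum_{|w|=n}b_w\vp^n(\Lambda_wa)\qquad\text{and}\qquad\Lambda_wa=\sum_{i=1}^\delta b_i\vp(\Lambda_{wi}a).
\end{equation}
Let $\Phi\coloneqq\{\vp^m:m\ge0\}$. This is a set of maps, and so it is finite if $\vp$ has finite order.

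\begin{lemma}\label{lem:coords}
Let $L\subseteq K$ be a small subfield, let $a\in K$, and let $c\in T$ be nonzero. There is $\lambda\in a+cT$ such that, for each $n\ge0$, the family $(\psi(\Lambda_w\lambda))_{\psi\in\Phi,\,|w|=n}$ is algebraically independent over $L$.
\end{lemma}

\begin{proof}
We first check that $\Phi$ is a separated family of homomorphisms $T\to K$. The maps $F$ and $\vp$ commute and are injective. Suppose $F^j\vp^m=F^{j'}\vp^{m'}$. If $j=j'$, then $\vp^m=\vp^{m'}$. Otherwise, cancellation gives either $F^e\vp^n=\id$ with $e>0$ and $n\ge0$, or $F^e=\vp^n$ with $e,n>0$. The first is impossible because $F(\fm)\subseteq\fm^2\ne\fm$, and the second is excluded by hypothesis.

Fix $n$. We claim that the maps
\[
\ell_{\psi,w}\colon T\longrightarrow K,\qquad u\longmapsto\psi\bigl(\Lambda_w(cu)\bigr),
\]
for $\psi\in\Phi$ and $|w|=n$, form a free family. The map $u\mapsto\Lambda_w(cu)$ is a $T$-linear map from the finite module $\vp^n_*T$ to $K$. After multiplication by a nonzero $h\in T$, which we choose independently of $w$, it takes values in $T$. It is then continuous, since it maps the $\fm$-primary ideal $\vp^n(\fm^N)T$ into $\fm^N$ for each $N>0$. Hence $\psi(h)\ell_{\psi,w}$ maps $T$ continuously into $T$. Taking a product of finitely many elements $\psi(h)$ gives Definition \ref{def:free}$(a)$.

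For Definition \ref{def:free}$(b)$, fix $N$. Every nonzero ideal of $T$ contains a nonzero element of $\vp^n(T)$. So there is a nonzero $y\in T$ with $\vp^n(y)b_w\in c\fm^N$ for all $w$ of length $n$. Given any elements $t_w\in yT$, the element $u\coloneqq c^{-1}\sum_wb_w\vp^n(t_w)$ lies in $\fm^N$ and satisfies $\ell_{\psi,w}(u)=\psi(t_w)$. The $t_w$ can be chosen independently of one another, and so Lemma \ref{lem:artin} for the ideal $yT$ gives the required density.

Now apply Proposition \ref{prop:generic} to these families, one for each $n$, and to the small field generated by $L$ and all the elements $\psi(\Lambda_wa)$. If $u$ is the resulting element, then $\lambda\coloneqq a+cu$ works, because $\psi(\Lambda_w\lambda)=\psi(\Lambda_wa)+\ell_{\psi,w}(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
Call a subfield $L\subseteq K$ \emph{stable} if $\vp(L)\subseteq L$ and $L=\sum_ib_i\vp(L)$. A stable field contains every $b_w$. We obtain a countable stable field $L_0$ by closing $\{b_1,\dots,b_\delta\}$ under the field operations, $\vp$, and $\Lambda_1,\dots,\Lambda_\delta$.

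For a stable field $L$, an element $\lambda\in K$, and $r\in\{1,p\}$, put
\[
L\langle\lambda;r\rangle\coloneqq\bigcup_{n\ge0}L\bigl(\psi(\Lambda_w\lambda)^r:\psi\in\Phi,\ |w|=n\bigr).
\]
This union is increasing by \eqref{eq:coords}, since $x\mapsto x^r$ is a ring homomorphism. We claim that the field $L'\coloneqq L\langle\lambda;r\rangle$ is stable. Clearly $\vp(L')\subseteq L'$. The subset $\sum_ib_i\vp(L')$ of $L'$ is the ring generated by $L$ and $\vp(L')$. It is finite over $\vp(L')$, and hence is a field. It contains the generators $\vp^m(\Lambda_w\lambda)^r$ with $m>0$, and it contains those with $m=0$ by \eqref{eq:coords}. So it equals $L'$.

Apply Lemma \ref{lem:coords} to $L_0$ with $a=0$ and $c=1$, and call the resulting element $g\in T$. The countable stable field $L_1\coloneqq L_0\langle g;p\rangle$ contains $g^p$. It does not contain $g$. Indeed, for each $n$, equation \eqref{eq:coords} writes $g$ as a nonzero linear form over $L_0$ in the independent variables $\psi(\Lambda_wg)$ with $|w|=n$, and such a form is not a rational function of the $p$-th powers of the variables.

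List the elements of $K\times(T\smallsetminus\{0\})$ as $(a_\alpha,c_\alpha)$, for $1\le\alpha<\fc$. Given a small stable field $L_\alpha$, choose $\lambda_\alpha\in a_\alpha+c_\alpha T$ by applying Lemma \ref{lem:coords} to $L_\alpha$, and put $L_{\alpha+1}\coloneqq L_\alpha\langle\lambda_\alpha;1\rangle$. Take unions at limit ordinals, so that $|L_\alpha|\le|\alpha|+\aleph_0$. The field $L_{\alpha+1}$ is an increasing union of purely transcendental extensions of $L_\alpha$. By induction, $L_1$ is therefore algebraically closed in the union $L$ of all the $L_\alpha$. In particular,
\[
g^p\in L\qquad\text{and}\qquad g\notin L.
\]
The field $L$ is stable and contains every $\lambda_\alpha$. By Proposition \ref{prop:dense} with $\Sigma=T\smallsetminus\{0\}$, the ring $R\coloneqq L\cap T$ is a model, and its fraction field is $L$.

Put $R'\coloneqq T\cap L(g)$. The $p$-th power of every element of $R'$ lies in $T\cap L=R$, and so $R\subseteq R'\subseteq R^{1/p}$. We claim that every $R$-linear map $\rho\colon R'\to R$ satisfies $\rho(1)=0$. The argument is the one by which Datta and Murayama show that completions are not solid \cite[Lem.\ 6.1.4]{DM}. Fix a nonzero $c\in\fm_R$. Since $R/c^nR\simeq T/c^nT$, we can write $g=r_n+c^nt_n$ with $r_n\in R$ and $t_n\in T$, and then $t_n\in R'$. Hence
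\[
\rho(g)=r_n\rho(1)+c^n\rho(t_n)\equiv g\rho(1)\pmod{c^nT}
\]
for all $n$. Thus $g\rho(1)=\rho(g)\in R$. As $g\notin L$, we get $\rho(1)=0$.

If $R$ were Japanese, then $R'$ would be finite over $R$. A nonzero multiple of an $L$-linear retraction $L(g)\to L$ would then map $R'$ into $R$, contradicting the claim. If $R$ were $F$-solid, we could precompose a nonzero map $R^{1/p}\to R$ with a multiplication to make it nonzero at $1$. Its restriction to $R'$ would again contradict the claim.
\end{proof}

\subsection{Characteristic zero}\label{subsec:zero}
In characteristic zero, ramification takes the place of inseparability. We construct a model on which the valuation of a height one prime of $T$ is nontrivial but takes only even values. The dense subring will no longer be a field, because it has to see the whole orbit of this prime under $\vp$, both forward and backward.

\begin{proof}[Proof of Proposition \ref{prop:zero}]
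Let $\iota\colon K\hookrightarrow\Omega$ be an algebraic closure. Since $K$ has characteristic zero, Example \ref{ex:branches} gives a system of branches $\Gamma\coloneqq\Gamma(\iota)$. If $\sigma\vp^n=\iota\vp^m$, then $\sigma(T)$ is finite over $\vp^m(T)$. In particular, the elements of $\sigma(T)$ are integral over $T$, and the compositum $K\sigma(K)$ is finite over $K$.

\smallskip
\emph{Step 1. Choice of a valuation.}

Choose a nonzero $f\in T$ such that $T_f$ is regular. Choose a countable subset $X\subseteq T$ that contains $f$, and on which no two elements of $\Gamma$ agree. Let $M_0\subseteq\Omega$ be the countable field generated by the elements $\sigma(x)$ and $\sigma(b_i)$, for all $\sigma\in\Gamma$, $x\in X$, and $i$. We want a height one prime $Q$ of $T$ such that
\begin{itemize}
\item $f\notin Q$, so that $T_Q$ is a discrete valuation ring;
\item $T_Q$ is unramified in $K\sigma(K)$, for each $\sigma\in\Gamma$; and
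\item each element of $M_0$ is integral over $T_Q$.
\end{itemize}
These are countably many conditions, each of which excludes finitely many primes of height one. The primes of height one cover $\fm$ and are not maximal, and so there are uncountably many of them by Lemma \ref{lem:avoid}. Hence $Q$ exists.

Let $\pi\in Q$ be a uniformizer of $T_Q$. Extend the valuation of $T_Q$ to a valuation $v$ of $\Omega$ with $v(\pi)=1$. Let $V$ be its valuation ring, and use a bar for reduction to its residue field $\kappa$. By our choices,
\[
M_0\subseteq V,\qquad\sigma(T)\subseteq V,\qquad v\bigl(\sigma(K^\times)\bigr)\subseteq\ZZ\qquad\text{for all }\sigma\in\Gamma.
\]
In particular, $v$ is trivial on $M_0$, and $\kappa$ has characteristic zero. The maps $\chi_\sigma\colon T\to\kappa$ given by $\chi_\sigma(t)=\overline{\sigma(t)}$ are distinct, since no two of them agree on $X$. By Lemma \ref{lem:free}, they form a free family. The same lemma shows that each kernel $Q_\sigma\coloneqq\ker\chi_\sigma$ satisfies $\dim T/Q_\sigma=\dim T/Q=\dim T-1$, and so $Q_\sigma$ has height one. Moreover, $f\notin Q_\sigma$ because $\sigma(f)\in M_0^\times$. Thus $T_{Q_\sigma}$ is a discrete valuation ring. It is dominated by the valuation ring $\sigma^{-1}(V)$ of $K$, and hence is equal to it.

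Put $\Sigma\coloneqq T\smallsetminus\bigcup_\sigma Q_\sigma$ and $E\coloneqq\Sigma^{-1}T$. We have $\vp(\Sigma)\subseteq\Sigma$, since $\vp^{-1}(Q_\sigma)=Q_{\sigma\vp}$. By Lemma \ref{lem:avoid}, the set $\Sigma$ meets $\fm$, and the maximal ideals of $E$ are the $Q_\sigma E$. Therefore
\[
E=\bigcap_{\sigma\in\Gamma}T_{Q_\sigma}=K_V.
\]

\smallskip
\emph{Step 2. A field with value group $2\ZZ$.}

We use the following elementary fact. Let $M\subseteq\Omega$ be a subfield, and let $(x_i)$ be a family in $V$ whose reductions are algebraically independent over the residue field of $M\cap V$. Then the value of a polynomial over $M$ in the $x_i$ is the least value of a coefficient. Hence $M(x_i)$ and $M$ have the same value group.

The field $M_0(\pi^2)$ has value group $2\ZZ$, because $v$ is trivial on $M_0$. For each $\sigma$, write $\sigma(\pi)=\pi^{n_\sigma}\varepsilon_\sigma$ with $n_\sigma\in\ZZ$ and $\varepsilon_\sigma\in V^\times$. By Proposition \ref{prop:generic}, there is $u\in T$ such that $(\chi_\sigma(u))_\sigma$ is algebraically independent over the countable field generated by the residue field of $M_0(\pi^2)\cap V$ and the $\bar\varepsilon_\sigma$. The countable field
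\[
M_1\coloneqq M_0(\pi^2)\bigl(\varepsilon_\sigma^2\,\sigma(u):\sigma\in\Gamma\bigr)
\]
then has value group $2\ZZ$. Put $z\coloneqq\pi^2u\in T$. Then $v(z)=2$, and $z\in K_{M_1}$ because $\sigma(z)=\pi^{2n_\sigma}\varepsilon_\sigma^2\sigma(u)$.

List the elements of $E\times\Sigma$ as $(a_\alpha,c_\alpha)$, for $1\le\alpha<\fc$. Suppose that $M_\alpha$ is small and has value group $2\ZZ$. For all $\sigma$, we have $\sigma(a_\alpha)\in V$ and $\sigma(c_\alpha)\in V^\times$. Choose $u_\alpha\in T$ such that $(\chi_\sigma(u_\alpha))_\sigma$ is algebraically independent over the small field generated by the reductions of these elements and the residue field of $M_\alpha\cap V$. Put
\[
\lambda_\alpha\coloneqq a_\alpha+c_\alpha u_\alpha\in E,\qquad M_{\alpha+1}\coloneqq M_\alpha\bigl(\sigma(\lambda_\alpha):\sigma\in\Gamma\bigr).
\]
The reductions of the $\sigma(\lambda_\alpha)$ are algebraically independent over the residue field of $M_\alpha\cap V$, and so $M_{\alpha+1}$ has value group $2\ZZ$. Take unions at limit ordinals, so that $|M_\alpha|\le|\alpha|+\aleph_0$. The union $M$ of all the $M_\alpha$ has value group $2\ZZ$.

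\smallskip
\emph{Step 3. The ring $B\coloneqq K_M\cap E=K_{M\cap V}$ satisfies the conditions of Proposition \ref{prop:dense}.}

Condition $(b)$ holds because $B$ contains every $\lambda_\alpha$. Condition $(c)$ follows from Lemma \ref{lem:branches}$(i)$, applied to the rings $M\cap V$ and $V$, both of which contain $M_0$.

For $(a)$, we show that any two nonzero elements $a,b\in B$ generate a principal ideal. For a fixed $\sigma$, consider the $t\in T$ for which
\[
v\bigl(\sigma(a+tb)\bigr)>\min\bigl\{v(\sigma(a)),v(\sigma(b))\bigr\}.
\]
There are none if $v(\sigma(a))<v(\sigma(b))$. Otherwise, they are the solutions of $\chi_\sigma(t)=-\overline{\sigma(a/b)}$, and so they lie in one coset of $Q_\sigma$. By Lemma \ref{lem:avoid}, some $t\in T$ avoids all of these cosets. Then $g\coloneqq a+tb$ is nonzero, and $a/g$ and $b/g$ lie in $K_V=E$. Choose $c\in\Sigma$ with $cb/g\in\fm$, and use $(b)$ to choose $t'\in B\cap(t+cT)$. The element
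\[
g'\coloneqq a+t'b=g\cdot\bigl(1+(t'-t)b/g\bigr)
\]
lies in $(a,b)B$ and differs from $g$ by a unit of $T$. Since $K_M$ is a field by Lemma \ref{lem:branches}$(ii)$, the quotients $a/g'$ and $b/g'$ lie in $K_M\cap E=B$. Hence $(a,b)B=g'B$.

Thus every finitely generated ideal of $B$ is principal, and so the torsion-free $B$-module $E$ is flat. If an element of $B$ is a unit in $E$, then its inverse lies in $K_M\cap E=B$. So no proper ideal of $B$ generates the unit ideal of $E$, and $B\to E$ is faithfully flat.

\smallskip
\emph{Step 4. Conclusion.}

By Proposition \ref{prop:dense}, the ring $R\coloneqq B\cap T$ is a model. Put $\fp\coloneqq Q\cap R$. Since $R\subseteq M$, every nonzero element of $\fp$ has positive even value, and $z\in\fp$ has value two. Hence $\fp T_Q=\pi^2T_Q$. So the localization $T_Q/\fp T_Q$ of $T/\fp T$ is not reduced.
\end{proof}

\subsection{Regular examples}
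A model of a regular ring is regular. Theorem \ref{thm:main} therefore produces non-excellent regular local rings with the most familiar substitutes for Frobenius.

\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}
\item For each $d\ge2$, there is a regular local ring with completion $\CC[[x_1,\dots,x_d]]$ that has a finite contracting endomorphism and is not Nagata.
\item For each prime $p$, there is a regular local ring $R$ with completion $\ZZ_p[[x]]$ that is not Nagata and has a finite endomorphism lifting the Frobenius map of $R/pR$.
\item Let $k$ be a field of characteristic $p>0$ with $|k|\le\fc$, and let $\vp$ be the local $k$-algebra endomorphism of $k[[x]]$ with $\vp(x)=x^p$. All models of $(k[[x]],\vp)$ are excellent if and only if $k$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(i)$, apply Theorem \ref{thm:main} to the map $x_i\mapsto x_i^2$. For $(ii)$, apply it to the $\ZZ_p$-algebra map $\vp$ with $\vp(x)=x^p$, and note that $\vp(r)-r^p\in pT\cap R=pR$ for all $r\in R$. In $(iii)$, if $k$ has $p^r$ elements, then $\vp^r=F^r$. If $k$ is infinite, then every $\vp^n$ fixes $k$ pointwise, and no $F^e$ with $e>0$ does.
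\end{proof}

\section{Some open questions}\label{sec:questions}

We end with three questions that our methods leave open. The first concerns the standing hypothesis on the residue field.

\begin{question}
Do Theorems \ref{thm:lech} and \ref{thm:main} hold when $|k|>\fc$?
\end{question}

\noindent It would suffice to prove Proposition \ref{prop:generic} for subfields $M_\nu$ whose cardinalities are bounded by a cardinal less than $|T|$.

All of the non-excellent rings exhibited above fail to be Nagata, and those without a dualizing complex have nonreduced completions. A weaker form of Question \ref{q:main} therefore remains.

\begin{question}
Let $R$ be a Nagata local ring with a finite contracting endomorphism. Is $R$ excellent? If $R$ is excellent, does it have a dualizing complex?
\end{question}

Finally, the \'etale condition in Theorem \ref{thm:lech} is not necessary in prime characteristic, as Frobenius itself shows. It also cannot be replaced by flatness. For example, the Frobenius map of a reduced complete local ring is always flat on the total ring of fractions, while a model for Frobenius is excellent by Kunz's theorem.

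\begin{question}
Let $\vp$ be a finite contracting endomorphism of a complete local ring $T$ of prime characteristic. When does $(T,\vp)$ have a model that is a domain?
\end{question}

\noindent A condition on degrees alone will not suffice. The endomorphism $x\mapsto x^p$, $y\mapsto y^p+y^{p+1}$ of $\mathbf{F}_p[[x,y]]/(xy)$ has degree $p$ on both branches. A model that is a domain would embed in each branch. The first embedding would force the endomorphism to be Frobenius on the model, and hence on its completion, which it is not.

\end{document}
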